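\documentclass{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\nor}[2]{\mathbf{N}_{#1}(\langle #2\rangle)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{P}\Gamma}
\newcommand{\PO}{\mathrm{P}O}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sF}{\mathsf{F}}
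\newcommand{\sO}{\mathsf{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Products of two cyclic normalizers]{The almost simple groups that are a product of two normalizers of cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all almost simple groups $G$ and all $x,y\in G\setminus\{1\}$ with $G=\nor Gx\nor Gy$, and we decide when $G=\cent Gx\cent Gy$. Gill, Giudici and Spiga treated every socle except the orthogonal groups of plus type. We settle the remaining case by a computer-free argument, which also corrects their list in minus type. It follows that a non-abelian simple group is a product of two such normalizers if and only if it is $\PSL_2(r)$ for a prime $r\equiv3\pmod4$.
\end{abstract}
\maketitle

\section{Introduction}

For an element $x$ of a finite group $G$, write $\cent Gx$ for its centralizer and $\nor Gx$ for the normalizer of the subgroup it generates. Szep conjectured that a non-abelian simple group is never the product of the centralizers of two non-identity elements. Fisman and Arad~\cite{FA} proved this using the classification of the finite simple groups. Guralnick, Malle and Tiep~\cite{GMT} later gave a shorter proof and noted that the statement fails for some almost simple groups.

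Gill, Giudici and Spiga~\cite{GGS} then studied the factorizations $G=\nor Gx\nor Gy$ of almost simple groups. They classified them for all socles other than $\POm_{2m}^+(q)$ with $m\geqslant4$, and left these socles open. Our main result removes the restriction.

\begin{theorem}\label{main}
Let $G$ be an almost simple group with socle $L$ and let $x,y\in G\setminus\{1\}$. Then $G=\nor Gx\nor Gy$ if and only if, after possibly interchanging $x$ and $y$ and conjugating $(G,x,y)$ by an automorphism of $L$, the triple appears in Table~$\ref{t1}$ or Table~$\ref{t2}$.

Furthermore, $G=\cent Gx\cent Gy$ if and only if the triple lies in a line marked $\surd$, or lies in a line marked $\dagger$ and satisfies $G=L\,\cent Gx\cent Gy$.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|l|l|c|}\hline
Line&$x$&$y$&$\eps$, $m$, $q$&$G$&\\\hline
1&$\sS_1$&$\sR$&$\eps=+$&any&$\dagger$\\
2&$\sU_1$&$\sR$&$\eps=(-1)^m$&any&$\dagger$\\
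3&$\sJ$&$\sR$&$\eps=+$, $m$ even&any&$\surd$\\
4&$\sU_2$, order $q^2+1$&$\sR$&$m$ even, $\eps=(-1)^{m/2}$, $q\in\{2,4\}$&$\PG$&\\
5&$\sS_2$, order $15$&$\sR$&$\eps=+$, $m$ even, $q=4$&$\PG$&\\
6&$\sS_1$, order $3$&$\sT^-$, order $5$&$\eps=+$, $q=4$&(N)&\\
7&$\sT^+$, order $3$&$\sU_1$, order $5$&$\eps=(-1)^m$, $q=4$&(N)&\\
8&$\sF$&$\sU_1$, order $q+1$&$\eps=+$, $m=4$, $q\in\{4,16\}$&$\PG$&\\\hline
\end{tabular}
\smallskip
\caption{Socle $\POm^\eps_{2m}(q)$ with $m\geqslant4$, and $G\leqslant\PG$. See Section~\ref{nottab}.}\label{t1}
\end{table}

\begin{table}[ht]
\footnotesize
\begin{tabular}{|c|p{2.1cm}|p{3.2cm}|p{2.2cm}|p{2.6cm}|c|}\hline
Line&Group&$x$&$y$&Conditions&\\\hline
9&$G=\mathrm{Sym}(n)$&transposition&$n$-cycle&$n$ prime&\\
10&$G=\mathrm{Sym}(5)$&order $3$ or $6$&$5$-cycle&&\\
11&$G=\PGL_2(r)$ or $\PSL_2(r)$&order $r$&no eigenvalue in $\F_r$&$r\geqslant7$ prime; $r\equiv3\ (4)$ if $G=L$&\\
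12&$G=\mathrm{P\Gamma L}_2(16)$&field aut.\ of order $2$&order $17$&&\\\hline
13&$L=\PSL_n(q)$&symplectic graph aut.&homology&$n\geqslant4$ even&$\dagger$\\
14&$L=\mathrm{PSU}_n(q)$&symplectic graph aut.&homology&$n\geqslant4$ even&$\dagger$\\
15&$L=\PSL_n(4)$&order $5$, irreducible minimal polynomial&homology of order $3$&$n\geqslant4$ even, $G\not\leqslant\PGL_n(4)\langle\tau\rangle$&\\
16&$L=\mathrm{PSU}_n(4)$&order $3$, two totally isotropic eigenspaces of dimension $n/2$&homology of order $5$&$n\geqslant4$ even, $4$ divides $|G:L|$&\\\hline
17&$L=\mathrm{PSp}_n(q)$&diagonal involution, centralizer of type $\Sp_{n/2}(q^2)$&transvection&$q$ odd, $4\mid n$&$\surd$\\
18&$L=\Omega_n(q)$&involution, $(-1)$-eigenspace of type $O_{n-1}^-$&unipotent, Jordan form $J_2^{(n-1)/2}J_1$&$q$ odd, $n\geqslant9$, $n\equiv1\ (4)$&$\surd$\\\hline
\end{tabular}
\smallskip
\caption{The other socles, after~\cite{GGS}.}\label{t2}
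\end{table}

The first corollary strengthens Szep's conjecture for the simple groups themselves.

\begin{corollary}\label{cor1}
A finite non-abelian simple group is the product of the normalizers of two non-trivial cyclic subgroups if and only if it is isomorphic to $\PSL_2(r)$ for a prime $r\geqslant7$ with $r\equiv3\pmod4$.
\end{corollary}

\begin{corollary}\label{cor2}
If $G$ is almost simple with socle $L$ and $G=\cent Gx\cent Gy$ with $x,y\ne1$, then $L=\cent Lx\cent Ly$ and one of $x,y$ is an involution outside $L$.
\end{corollary}

The new part of Theorem~\ref{main} is Table~\ref{t1}. That the other socles give only the triples of Table~\ref{t2} is a result of~\cite{GGS}, which we quote. For $\eps=-$, Table~\ref{t1} differs from~\cite[Table~1]{GGS} in two places. Line~12 there requires $5$ to divide the dimension, and so omits, for instance, our Line~7 for $\Aut(\Omega_{14}^-(4))$. Also, the centralizer factorization claimed in Line~11 there fails for some groups $G$. Proposition~\ref{examples} gives the exact condition as a congruence, and a counterexample follows its proof.

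The proof in~\cite{GGS} relies on the maximal factorizations of Liebeck, Praeger and Saxl~\cite{LPS} and on computer calculations. Factorizations in general have since been studied by Li, Wang and Xia~\cite{LWX} and by Guralnick, Li, Wang and Xia~\cite{GLWX}. Their tables contain the subgroup factorizations underlying our examples, but they do not identify the factors that are normalizers of cyclic subgroups. The factorization underlying Line~8 was discovered by computer in~\cite[Section~2]{GGS}.

Our proof of Table~\ref{t1} uses no classification of factorizations and no computer. As in~\cite{GMT,GGS}, we locate one of the two elements with a primitive prime divisor. The normalizer of the other must then be transitive on a set of points, planes or unitary structures, and we test this with explicit invariants. One of these, the value of a form over an extension field, is used in the same way in~\cite{LPS}.

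\subsection{Notation}
We write $q=r^f$ with $r$ prime, and $a_r$ for the $r$-part of an integer $a$. Let $V$ be a vector space of dimension $2m\geqslant8$ over $\F_q$, with a non-degenerate quadratic form $Q$ of type $\eps=\pm1$ and polar form $B$. Let $O$ and $\Gamma$ be its groups of isometries and of semisimilarities, acting on the right, and let $\PO$ and $\PG$ be their images modulo scalars. For $L=\POm^\eps_{2m}(q)$ we have $\Aut(L)=\PG$, except that $\PG$ has index $3$ in $\Aut(L)$ when $(\eps,m)=(+,4)$.

\emph{Points} and \emph{planes} are subspaces of dimension $1$ and $2$. A plane has type $+$ if it is hyperbolic and type $-$ if it is anisotropic. For $\eps=+$, the \emph{families} are the two $L$-orbits on maximal totally singular subspaces.

For $w\in\PG$ we let $\hat w\in\Gamma$ be a lift and put $N(w)=\nor{\PG}w$. We call $w$ \emph{linear} if $\hat w$ is $\F_q$-linear. In that case $N(w)$ normalizes the algebra $K_w=\F_q[\hat w]$.

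\subsection{Notation for the tables}\label{nottab}
Let $E=\F_{q^d}$. A subalgebra $K$ of $\mathrm{End}(V)$ has type $\sS_d$ if $K\cong E\times E$, and type $\sU_d$ if $K\cong\F_{q^{2d}}$, provided in both cases that $Q(v)=\Tr_{E/\F_q}h(v,v)$ for a non-degenerate $K$-hermitian form $h$. The types of elements in Table~\ref{t1} are as follows.
\begin{itemize}
\item[$\sR$:] a reflection, that is, an orthogonal transvection if $q$ is even.
\item[$\sT^\pm$:] a non-identity rotation of a plane $T$ of type $\pm$, trivial on $T^\perp$.
\item[$\sS_d,\sU_d$:] a linear element $w$ such that $K_w$ has this type. Its order divides $q-1$ for $\sS_1$ and $q+1$ for $\sU_1$.
\item[$\sJ$:] an isometry $u$ such that $\ker(u-1)=\mathrm{im}(u-1)$ is totally singular.
\item[$\sF$:] a non-linear involution whose fixed space is an $\F_{q^{1/2}}$-form of $V$ of minus type (a graph-field automorphism).
\end{itemize}
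Condition (N) says that $G$ contains a non-linear element which, if $m$ is even, fixes both families.

In Table~\ref{t2}, a \emph{homology} is a semisimple element with an eigenspace of dimension $n-1$, and $\tau$ is the inverse-transpose map. A \emph{symplectic graph automorphism} is an involutory graph automorphism centralizing $\mathrm{PSp}_n(q)$.

\subsection{Structure of the paper}
Section~\ref{prelim} contains preliminaries and Section~\ref{other} deals with Table~\ref{t2}. In Section~\ref{geom} we prove the geometric lemmas, and in Section~\ref{ex} we verify Table~\ref{t1}. Section~\ref{nec} shows that this table is complete for subgroups of $\PG$. Section~\ref{tri} excludes triality and concludes the proof.

\section{Preliminary remarks}\label{prelim}

Throughout, $G$ is almost simple with socle $L$, $x,y\in G\setminus\{1\}$, and
$$X=\nor Gx,\qquad Y=\nor Gy.$$

\begin{lemma}\label{basic}
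Suppose that $G=XY$. This persists if $x$ or $y$ is replaced by a conjugate or by a non-identity power, and $|L:L\cap Y|$ divides $|X|$. If $G$ acts on a set and $Y$ fixes an element $\omega$ not fixed by $L$, then $X$ is transitive on $\omega^G$ and $x$ fixes no element of $\omega^G$.
\end{lemma}
\begin{proof}
All but the last assertion follow from the transitivity of $X$ on the cosets of $Y$. If $x$ fixed an element of $\omega^G$, then $\langle x\rangle\trianglelefteq X$ would fix all of them. The kernel of $G$ on $\omega^G$ would then contain $L$.
\end{proof}

In the rest of this section $L=\POm^\eps_{2m}(q)$. We need two standard facts; see \cite[Sections~4.2 and~4.3]{KL} and \cite[Section~3.5]{BG}.

\smallskip
(F1) Let $w\ne1$ be linear with multiplier $\mu$. The adjoint map $*$ of $B$ sends $\hat w$ to $\mu\hat w^{-1}$, so it acts on $K_w$. If $K_w$ is a product of two fields interchanged by $*$, then $w$ has type $\sS_d$ and $\eps=+$. If $K_w$ is a field and $*\neq1$, then $w$ has type $\sU_d$ and $\eps=(-1)^{m/d}$. In these cases put $P(v)=h(v,v)$. If $K_w$ is a field and $*=1$, then $q$ is odd, $K_w=\F_{q^2}$, and $Q=\Tr\circ P$ for a quadratic form $P$ over $K_w$. We then say that $w$ has type $\sO$, and put $E=K_w$ and $d=2$.

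In the three cases $\cent O{K_w}$ is $\GL_{m/d}(q^d)$, $\GU_{m/d}(q^d)$ and $O_m(q^2)$ respectively, and $|N(w)|$ divides $4df|\cent O{K_w}|$. For types $\sS_d$ and $\sU_d$,
\begin{equation}\label{rpart}
|N(w)|_r\leqslant(2df)_r\,q^{m(m/d-1)/2}\leqslant(2f)_r\,q^{m(m-1)/2}.
\end{equation}

(F2) The group $O$ is transitive on the algebras $K$ of a given type $\sS_d$ or $\sU_d$, and $\mathbf N_O(K)$ induces on $K$ both $*$ and a generator of $\mathrm{Gal}(E/\F_q)$. For $d=1$, the number of these algebras has $r$-part $q^{m(m-1)/2}$. They form one $L$-orbit if $m$ is odd. If $m$ is even they form two, and an element of $\PG$ fixes these orbits if and only if it fixes the families.

\smallskip
The form $P$ is determined by $Q$ and $E$, because $Q(va)=\Tr(a^2P(v))$ for $a\in E$. So the function $\alpha(\langle v\rangle)=P(v)/Q(v)$ on non-singular points satisfies
\begin{equation}\label{alpha}
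\Tr\,\alpha=1,\qquad\alpha(\langle v\rangle g)=\alpha(\langle v\rangle)^g\quad(g\in N(w)),
\end{equation}
where $g$ acts on $E$ by conjugation.

Every non-linear element has a power which is a $k$-element, for some prime $k$, and whose field automorphism has order $k$. We call such an element \emph{reduced}, and write $q=q_0^k$.

\begin{lemma}\label{descent}
Let $w$ be reduced, and suppose that $w^k$ is trivial or has type $\sS_1$, $\sU_1$ or $\sJ$. Put $K=K_{w^k}$. Then $(\hat wc)^k=1$ for some $c\in K^\times$. After $Q$ is multiplied by a scalar, the fixed space $V_0$ of $\hat wc$ is an $\F_{q_0}$-form of $(V,Q)$. If $w^k=1$, then $N(w)$ is the image of the stabilizer of $V_0$ in $\Gamma$, and this stabilizer induces all semisimilarities of $V_0$, with kernel of order $k$.
\end{lemma}
\begin{proof}
The algebra $K$ has dimension at most $2$, and its units are similarities. Conjugation by $\hat w$ is a semilinear automorphism of $K$ of order $k$. Its fixed ring $K_0$ contains $\hat w^k$, and $K=K_0\otimes\F_q$. The norm $K^\times\to K_0^\times$ is onto, so we may choose $c$ of norm $\hat w^{-k}$. The multiplier of $\hat wc$ then has norm $1$, and Hilbert's Theorem~90 gives the second assertion. If $w^k=1$, then $N(w)$ centralizes $w$, and the fixed spaces of the lifts of $w$ of order $k$ are the scalar multiples of $V_0$. The last assertion follows.
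\end{proof}

For $e\geqslant3$, let $t_e$ be a primitive prime divisor of $r^{fe}-1$. By Zsigmondy's theorem~\cite{Zs}, it exists unless $(q,e)$ is $(2,6)$ or $(4,3)$. In the latter case put $t_3=7$. Then $q$ has order $e$ modulo $t_e$, and $t_e\nmid 6f$, so $t_e\nmid|\mathrm{Out}(L)|$. Moreover $t_e>e$, and $t_e>2e$ if $e$ is odd.

\begin{lemma}\label{ppd}
Let $t=t_e>m$ and let $s$ be a $t$-element of $\Aut(L)$ normalizing $\langle w\rangle$, where $w\in\Aut(L)$. Then $s\in L$ and $s$ centralizes $w$. If $w\in\PG$, then $\hat w$ commutes with the lift $\hat s$ of $s$ of $t$-power order.
\end{lemma}
\begin{proof}
Clearly $s\in L$. We may assume that $w$ is a $p$-element, with $p$ prime. Suppose that $[w,s]\ne1$. Then either $p=t$, or $t\mid p-1$ and $[w,s]$ generates $\langle w\rangle$. In both cases $w\in L$, $p$ is odd and $p\neq r$. Lift $w$ to an isometry of odd order. Then $\hat s$ permutes its eigenspaces, and hence its at most $m$ pairs $\{\lambda,\lambda^{-1}\}$ of eigenvalues other than $1$. As $t>m$ is odd, $\hat s$ fixes every eigenspace, a contradiction. The last claim holds because $t\nmid q-1$.
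\end{proof}

When $(\eps,m)=(+,4)$, let $\pi:\Aut(L)\to\mathrm{Sym}(3)$ be the map to the group of graph automorphisms. Then $\PG$ is the preimage of a subgroup of order $2$, and $\ker\pi$ is the stabilizer in $\PG$ of both families.

\begin{lemma}\label{triality}
Let $(\eps,m)=(+,4)$ and $w\in\Aut(L)$.
\begin{enumerate}
\item If $w$ has type $\sT^\pm$, $\sS_1$, $\sU_1$, $\sU_2$ or $\sJ$, then $|\pi(\nor{\Aut(L)}w)|\leqslant2$. An element of type $\sU_1$ is $\Aut(L)$-conjugate to one of type $\sT^-$.
\item If $|w|=|\pi(w)|=3$, then $\nor Lw=\cent Lw$ is one of $G_2(q)$, $\PGL_3(q)$, $\mathrm{PGU}_3(q)$, $[q^5].\SL_2(q)$, ${}^3D_4(q^{1/3})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2), see \cite[Section~1.4]{Kl} or \cite[Sections~4.7 and~4.9]{GLS}. For (1), work in the adjoint algebraic group of type $D_4$. The connected centralizer of $w$ is a Levi subgroup of type $A_3$ for $\sT^\pm,\sS_1,\sU_1$, and of type $A_1A_1$ for $\sU_2$. For $\sJ$, a maximal torus of the centralizer of $w$ has as its centralizer a Levi subgroup of type $A_1A_1$. There are three classes of Levi subgroups of each of these types. Field automorphisms fix them and triality permutes them cyclically, which proves the first claim. One of the three classes of type $A_3$ is that of $\mathrm{SO}_2\times\mathrm{SO}_6$, whose centre consists of rotations. Since $\SU_4(q)$ corresponds to $\Omega_6^-(q)$, the second claim follows.
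\end{proof}

\section{Proof of Theorem~\ref{main} for the socles in Table~\ref{t2}}\label{other}

In this section $L$ is not isomorphic to $\POm^\pm_{2m}(q)$ with $m\geqslant4$. We quote the following from \cite[Theorem~1.1, Proposition~4.3 and Lemma~5.3]{GGS}.

\begin{proposition}\label{quoted}
If $G=XY$, then up to interchanging $x$ and $y$ the triple is as in Table~$\ref{t2}$, where in Lines~$15$ and~$16$ we retain only the order of $x$. Lines~$9$--$12$ give factorizations $G=XY$. If $G=\cent Gx\cent Gy$, then the line is $13$, $14$, $17$ or $18$.
\end{proposition}

\begin{proposition}\label{rest}
Theorem~$\ref{main}$ holds for $L$. In Lines~$13$, $14$, $17$ and~$18$ we have $L=\cent Lx\cent Ly$.
\end{proposition}
\begin{proof}
In Lines~13--16, $Y$ is the stabilizer of an antiflag or of a non-isotropic point, and $Y\cap L=\cent Ly$. In Lines~13 and~14 such an object is described by a pair of vectors with product $1$ in the symplectic space of $\Sp_n(q)$. So $\cent Lx$ is transitive on these objects, by Witt's theorem. Hence $G=XY$ and $L=\cent Lx\cent Ly$, and therefore $\cent Gx\cent Gy=L\,\cent Gx\cent Gy$.

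In Line~17, $\Sp_{n/2}(q^2)$ is transitive on non-zero vectors, hence on $y^L$, and $x$ interchanges the two $L$-classes of transvections. In Line~18 put $W=[V,y]$, where $V$ is now the natural module. Then $\cent Ly$ contains $\Sp(W)$ and the unipotent radical of the stabilizer of $W$. So it is transitive on the vectors of a given norm outside $W^\perp$, and hence on $x^G=x^L$. In both lines $L$ and $G$ are products of the two centralizers.

In Lines~15 and~16, lift $x$ to an element of the same order, and suppose that $G=XY$. In Line~15 the lift has only one primary component, as otherwise some but not all antiflags would be compatible with the primary decomposition. In Line~16 its fixed space is non-degenerate and $X$-invariant, hence zero. So $x$ is as described in Table~\ref{t2}. For such an $x$ we have $G=XL$.

In Line~15, describe an antiflag by a vector $v$ and an $\F_{16}$-linear functional $\Phi$ with $\Tr_{\F_{16}/\F_4}\Phi(v)=1$, and put $\alpha=\Phi(v)$. In Line~16, let $h$ be the unitary form, write a vector of norm $1$ as a sum $v_1+v_2$ of eigenvectors of $x$, and put $\alpha=h(v_1,v_2)$. In both cases $\alpha$ ranges over the roots of $Z^4+Z+1$, and $\SL_{n/2}(16)$ is transitive on the objects with a given $\alpha$. The group $X$ acts on these roots through $\Aut(\F_{16})$. An element of $X$ permutes them cyclically if and only if its field automorphism is non-trivial on $\F_4$. This gives the stated conditions on $G$.
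\end{proof}

\section{Orthogonal groups: points, planes and unitary structures}\label{geom}

From now on $L=\POm^\eps_{2m}(q)$ with $m\geqslant4$.

\begin{lemma}\label{points}
Let $1\ne x\in\PG$. Suppose that some $L$-orbit $\mathcal N$ on non-singular points lies in a single orbit of $N=N(x)$. Then $x$ has type $\sS_1$, $\sU_1$ or $\sJ$, or type $\sU_2$ with $q\in\{2,4\}$, or type $\sS_2$ with $q=4$.
\end{lemma}
\begin{proof}
The points of $\mathcal N$ are spanned by the vectors of $\mathcal V=\{v\mid Q(v)=\nu\}$, for some $\nu\ne0$. The hypothesis passes to non-identity powers of $x$. Since $\mathcal V$ spans $V$, no proper $N$-invariant subspace meets $\mathcal V$. Recall that a non-degenerate space of dimension at least $2$ represents every non-zero scalar.

\smallskip
\textsc{Step 1: $x$ is linear and semisimple.} Call a \emph{block} a non-degenerate homogeneous component of $\hat x$, or the sum of two totally singular components that are dual to each other. Then $V$ is the orthogonal sum of the blocks, and $N$ permutes them. At most two blocks have dimension $1$, so some block $W$ has dimension at least $2$ and meets $\mathcal V$. Therefore every vector of $\mathcal V$ lies in a block. If $W\neq V$, then one of $W,W^\perp$ is isotropic, so $\mathcal V$ contains a vector with non-zero components in both. Hence $W=V$, and (F1) applies.

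The form $P$ has dimension at least $2$ over $E$. So $\alpha$ takes on $\mathcal N$ all $q^{d-1}$ values of trace $1$. By~\eqref{alpha} these are conjugate under $\Aut(E)$, whence $q^{d-1}\leqslant df$. Thus $d=1$, or $d=2$ and $q\in\{2,4\}$. This excludes type $\sO$. There are no elements of type $\sS_2$ when $q=2$, so $x$ is as claimed.

\smallskip
\textsc{Step 2: $x$ is linear and $r$ divides $|x|$.} Let $u$ be the unipotent lift of the $r$-part of $x$, and put $W=\ker(u-1)\cap\mathrm{im}(u-1)$. If $q$ is even, the invariant subspaces $\ker(u-1)$ and $\mathrm{im}(u-1)$ miss $\mathcal V$. So they are totally singular, and being each other's perpendicular spaces they coincide. If $q$ is odd, then $W\ne0$, so $W^\perp$ misses $\mathcal V$. As $W^\perp/W$ is non-degenerate of even dimension, $W=W^\perp$. In both cases $u$ has type $\sJ$.

The formula $\omega(a,b)=B(a,b(u-1))$ defines a non-degenerate alternating form on $V/W$, on which $N$ acts by semisimilarities. Every point of $V/W$ is the image of a point of $\mathcal N$, so $N$ is transitive on the points of $V/W$.

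Suppose that the $r'$-part $s$ of $x$ is non-trivial. By Step~1 it has type $\sS_d$ or $\sU_d$ with $d\leqslant2$. The algebra $K=K_s$ acts faithfully on $V/W\cong W$, so transitivity forces it to be a field. Since $\omega(ac,b)=\omega(a,bc^*)$ for $c\in K$, the form $\omega$ is the trace of a non-degenerate skew-hermitian form over $K$. If $\dim_KV/W\geqslant2$, this form has both isotropic and non-isotropic vectors, contradicting transitivity. So $m=4$, $d=2$ and $q\in\{2,4\}$. Now $N$ induces a group of order dividing $4f(q^2+1)$ on the $(q+1)(q^2+1)$ points of $V/W$, which is again impossible. Hence $s=1$.

\smallskip
\textsc{Step 3: $x$ is non-linear.} We may assume that $x$ is reduced. The $k$-element $x^k$ is linear and $k\mid f$. By Steps~1 and~2, it is trivial or has type $\sS_1$, $\sU_1$ or $\sJ$; for $q=4$ the other two types have odd order. Take $K$ and $V_0$ as in Lemma~\ref{descent}.

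The property $v\hat x\in vK^\times$ says that $\langle x\rangle$ fixes the set $vK^\times$, so it is $N$-invariant. For each $c\in K^\times$, the equation $v\hat x=vc$ has at most $q_0^{2m}\leqslant q^m$ solutions. So at most $q^{m+2}$ vectors have the property, whereas $|\mathcal V|\geqslant q^{2m-1}-q^{m-1}>q^{m+2}$. It follows that no vector of $\mathcal V$ has it. In particular, $V_0K^\times$ misses $\mathcal V$.

But $V_0K^\times$ meets $\mathcal V$ if $q$ is even, if $k$ is odd, or if $K$ has type $\sS_1$ or $\sU_1$. Hence $q$ is odd, $k=2$ and $x^2=1$. Let $T_1$ and $T_2$ be the $\F_q$-spans of a hyperbolic and an anisotropic plane of $V_0$. Both are hyperbolic, so $T_i$ contains some $v_i\in\mathcal V$, and then $T_i=\langle v_i,v_i\hat x\rangle$. Now $x$ fixes the two singular points of $T_1$ and interchanges those of $T_2$. So $\langle v_1\rangle$ and $\langle v_2\rangle$ lie in different $N$-orbits, a contradiction.
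\end{proof}

\begin{lemma}\label{planes}
Let $K$ have type $\sS_1$ or $\sU_1$, and let $\mathcal T$ be the set of anisotropic or hyperbolic planes, respectively. Let $H\leqslant\mathbf N_{\PG}(K)$. If $H$ is transitive on $\mathcal T$, then $q\in\{2,4\}$. If $q=4$ and $H\geqslant\cent LK$, then $H$ is transitive if and only if it contains a non-linear element, and such an element fixes no member of $\mathcal T$.
\end{lemma}
\begin{proof}
For $T=\langle u,v\rangle\in\mathcal T$, put $\beta=h(u,v)$, so that $\beta+\beta^*=B(u,v)$, and define
$$\delta(T)=\frac{Q(u)Q(v)-\beta\beta^*}{4Q(u)Q(v)-B(u,v)^2}\in\F_q.$$
This is the quotient of the Gram determinants of $h$ and $B$, so it does not depend on the basis. An element of $H$ with field automorphism $\sigma$ changes $\delta$ to $\delta^\sigma$.

As $m\geqslant4$, every hermitian $2\times2$ matrix is the Gram matrix of two vectors. So, with $Q(u)$, $Q(v)$ and $B(u,v)$ fixed, all $q$ elements $\beta$ of trace $B(u,v)$ occur. Hence $\delta$ takes at least $q/2$ values. Transitivity gives $q/2\leqslant f$, that is, $q\in\{2,4\}$.

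Let $q=4$. Choose bases with $B(u,v)=1$ and $Q(u)=Q(v)=a$, where $a$ is independent of $T$. Exactly one of the polynomials $Z^2+Z+a^2$ and $Z^2+Z+\beta\beta^*$ is irreducible over $\F_4$. So $\delta=a^2+\beta\beta^*$ lies in $\F_4\setminus\F_2$, and non-linear elements interchange its two values. Finally, $\delta$ determines $\{\beta,\beta^*\}$, and interchanging $u$ and $v$ replaces $\beta$ by $\beta^*$. Since $\delta\ne0$, Witt's theorem shows that $\SL_m(4)$, respectively $\SU_m(4)$, is transitive on the planes with a given $\delta$.
\end{proof}

For the next two lemmas, $\eps=+$, $m$ is even, and $\mathcal K$ is the set of algebras of type $\sU_1$. Let $M$ be the space of $2\times2$ matrices over $\F_q$, with quadratic form $\det$. For $a\in M$ define $\ell_a:b\mapsto ab$ and $\rho_a:b\mapsto ba^{\mathrm T}$. Transposition is a reflection of $M$ that conjugates $\ell_a$ to $\rho_a$.

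Fix $j\in M$ with irreducible characteristic polynomial. Suppose that $V$ is identified with an orthogonal sum of $m/2$ copies of $M$, and that $A$ acts on each summand as $\ell_j$ or $\rho_j$. Then $\F_q[A]\in\mathcal K$, and changing the choice on one summand changes the $L$-orbit of $\F_q[A]$.

We use two elementary facts. The commutator $ab-ba$ of $a,b\in M$ is invertible if $a$ and $b$ have no common eigenvector over $\overline{\F}_q$. For $2$-dimensional algebras $\F_q[A]$ and $\F_q[A']$, the kernel and image of $AA'-A'A$ depend only on the two algebras.

\begin{lemma}\label{rank}
Let $x$ have type $\sS_1$ or be a non-linear involution. Suppose that some $L$-orbit on $\mathcal K$ lies in a single orbit of $N(x)$. Then $m=4$, and in the second case $x$ has type $\sF$.
\end{lemma}
\begin{proof}
Let $x$ have type $\sS_1$. We may assume that $K_x=\F_q[A']$, where $A'$ acts on every summand as $\ell_{\mathrm{diag}(1,0)}$. If $A$ acts as $\ell_j$ on exactly $n$ summands, then $AA'-A'A$ has rank $4n$. This rank is $N(x)$-invariant, while the $L$-orbit of $\F_q[A]$ depends only on the parity of $n$. So only one $n\in\{0,\ldots,m/2\}$ has the relevant parity, and $m=4$.

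Let $x$ be a non-linear involution with fixed space $V_0$, and write $\bar a$ for $a^{q_0}$, applied entrywise to matrices. The semilinear involutions $b\mapsto\bar b$ and $b\mapsto\bar b^{\mathrm T}$ of $M$ have fixed spaces of plus and of minus type. So, for every $n\in\{0,\ldots,m/2\}$ of the parity dictated by the type of $V_0$, we can identify $V$ with a sum of copies of $M$ so that $\hat x$ acts in the first way on $n$ summands and in the second way on the others. Choose $A$ with $\F_q[A]$ in the given $L$-orbit, and put $A'=A^{\hat x}$.

On a summand of the second kind, one of $A,A'$ is a left and the other a right multiplication, so they commute. On a summand of the first kind they are $\ell_j,\ell_{\bar j}$ or $\rho_j,\rho_{\bar j}$. The eigenvectors of $j$ are points $z,z^q$ of the projective line, where $z$ has degree $4$ over $\F_{q_0}$. Those of $\bar j$ are $z^{q_0},z^{q_0q}$. These four points are distinct, so $AA'-A'A$ has rank $4n$. The rank is $N(x)$-invariant, so only one $n$ is available. Thus $m=4$, $n=1$, and $V_0$ has minus type.
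\end{proof}

\begin{lemma}\label{graphfield}
Let $m=4$, let $x$ have type $\sF$, and let $x\in G\leqslant\PG$. Then $x$ interchanges the families. The group $\cent Gx$ is transitive on $\mathcal K$ if and only if $q\in\{4,16\}$ and $G=\PG$. In that case the stabilizer in $\cent Gx$ of a member of $\mathcal K$ consists of linear elements.
\end{lemma}
\begin{proof}
Use the model above with $V=M_1\perp M_2$, where $\hat x$ acts as $b\mapsto\bar b$ on $M_1$ and as $b\mapsto\bar b^{\mathrm T}$ on $M_2$. Then $\hat x$ is the product of a reflection and a field automorphism fixing the families, which proves the first claim. Let $A$ act as $\ell_j$ on both summands, and put $K=\F_q[A]$ and $C=\cent{\PG}x$. We have
$$|\mathcal K|=q^6(q-1)(q^2+1)(q^3-1)=|\Omega_8^-(q_0)|/(q^2-1).$$

If $q$ is odd, then $|C|_r=q^6f_r$ by Lemma~\ref{descent}. The stabilizer of $K$ contains $\SL_2(q_0)$, acting on $M_1$ by right multiplications. As $f_r<q_0$, the $C$-orbit of $K$ has length not divisible by $q^6$. So $C$ is intransitive.

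Let $q$ be even. The linear elements of $C$ form the group $O(V_0)$. Moreover, $C\cap L=\Omega(V_0)$ and $|C:\Omega(V_0)|=2f=|\PG:L|$. Suppose that $g\in O(V_0)$ stabilizes the set $\{K,K^x\}$. Then $g$ preserves the image $M_1$ and the kernel $M_2$ of $AA^{\hat x}-A^{\hat x}A$. Both algebras act on $M_1$ by left multiplications, so $g$ acts on $M_1$ as $\ell_a\rho_b$ with $a,b\in\SL_2(q_0)$.

The element $a$ permutes the four points $z,z^{q_0},z^q,z^{q_0q}$ and commutes with the Frobenius map, which permutes them cyclically. Since $\SL_2(q_0)$ has no element of order $4$, $a$ induces the identity or the square of this cycle. In particular, $K^g\ne K^x$. Each of the two possibilities is realized by exactly one $a$. Indeed, a unique projectivity induces the given double transposition, and by uniqueness it is defined over $\F_{q_0}$.

If $K^g=K$, then $g$ acts on $M_2$ as $\ell_c\rho_{\bar c}$ with $c\in\SL_2(q)$. The remaining condition is that $c$ induce the same automorphism of $\F_q[j]$ as $a$, which leaves $q+1$ choices. So the stabilizer of $K$ in $O(V_0)$ lies in $\Omega(V_0)$ and has order
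$$2(q+1)|\SL_2(q_0)|=2q_0(q^2-1).$$
The $\Omega(V_0)$-orbit of $K$ therefore has length $|\mathcal K|/2q_0$. If $\cent Gx$ is transitive, then $2q_0\leqslant|\cent Gx:\Omega(V_0)|\leqslant2f$. This forces $q\in\{4,16\}$, with equality throughout, so $G=\PG$.

Conversely, let $q\in\{4,16\}$. A non-linear element of $C$ has a power in $xO(V_0)$, and we have seen that no element of this coset fixes $K$. So the $C$-orbit of $K$ has length $2f|\mathcal K|/2q_0=|\mathcal K|$.
\end{proof}

\section{Orthogonal groups: the examples in Table~\ref{t1}}\label{ex}

\begin{proposition}\label{examples}
Let $G\leqslant\PG$, and let $x,y\in G$ and $\eps,m,q$ be as in a line of Table~$\ref{t1}$. Then $G=XY$ if and only if $G$ satisfies the condition in that line, and the assertion of Theorem~$\ref{main}$ on centralizers holds. In Lines~$1$--$3$ we have $L=\cent Lx\cent Ly$.

In Lines~$1$ and~$2$, $G=\cent Gx\cent Gy$ if and only if either $y^G=y^L$, or some $g\in G$ with $y^g\notin y^L$ has field automorphism $a\mapsto a^{r^i}$ with $r^i\equiv\pm1\pmod{|x|}$.
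\end{proposition}
\begin{proof}
If $w$ has type $\sS_d$ or $\sU_d$ and occurs in the table, then $\nor Gw=\mathbf N_G(K_w)$, because the similarities in $K_w$ form a cyclic group modulo scalars. If $w$ has type $\sR$ or $\sT^\pm$, then $\nor Gw$ is the stabilizer of the corresponding point or plane.

\smallskip
\textsc{Lines 1--3.} We claim that $\cent Lx$ is transitive on $y^L$. In Lines~1 and~2, the groups $\SL_m(q)$ and $\SU_m(q)$ are transitive on the vectors of a given non-zero norm. In Line~3, let $W=\ker(u-1)$. The centralizer contains $\Sp_m(q)$, which is transitive on the non-zero vectors of $V/W$. It also contains the unipotent radical of the stabilizer of $W$, which is transitive on the vectors of a given norm in each non-zero coset of $W$. This proves the claim. Hence $L=\cent Lx\cent Ly$ and $\cent Gx\cent Gy=L\,\cent Gx\cent Gy$. If $y^G=y^L$, we are done.

Otherwise $q$ is odd and $y^G$ consists of both $L$-classes of reflections. So $\PO\leqslant G$, and $\PO$ fixes each of the two classes. By (F2) and the Frattini argument, $G=X\,\PO$ in Lines~1 and~2. As $O$ is transitive on the elements of type $\sJ$, we have $G=\cent Gx\,\PO$ in Line~3. So $X$, and in Line~3 also $\cent Gx$, interchanges the two classes. This gives the required factorizations.

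In Lines~1 and~2, the ratio $\zeta$ of the two eigenvalues of $\hat x$ has order $|x|$. By (F2), the pair $\{\zeta,\zeta^{-1}\}$ determines the $\PO$-class of $x$ among the elements of its type. So the coset $g\,\PO$ meets $\cent Gx$ if and only if $\zeta^{r^i}=\zeta^{\pm1}$. This proves the last assertion of the proposition.

\smallskip
\textsc{Lines 4 and 5.} Here $q$ is even, so $\PO=L\langle y\rangle\leqslant G$ and $G=X\,\PO$. The orbits of $\cent O{K_x}$ on non-singular points are the fibres of $\alpha$. The values of $\alpha$ are the roots of $Z^q+Z+1$, which $\Aut(E)$ permutes regularly. So $G=XY$ if and only if $X$ induces all of $\Aut(E)$. By (F2) this means $G=\PG$. Linear elements of $\cent Gx$ centralize $K_x$, so $\cent Gx$ does not induce $\alpha\mapsto\alpha^q$. Hence $G\ne\cent Gx\cent Gy$.

\smallskip
\textsc{Lines 6--8.} In Lines~6 and~7, let $K$ be the algebra of type $\sS_1$ or $\sU_1$ that is involved. By Lemma~\ref{planes}, $G=XY$ if and only if $\mathbf N_G(K)$ contains a non-linear element. By (F2) this is condition (N). For Line~8, apply Lemma~\ref{graphfield}.

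Suppose that $G=XY$ in one of these three lines. Then $Y$ contains a non-linear element, which raises $y$ to the power $\pm2^i$ for some $0<i<f$. By the same two lemmas $X\cap Y$ consists of linear elements, and these send $y$ to $y^{\pm1}$. As $|y|=2^f+1$, we get $Y\ne(X\cap Y)\cent Gy$. Hence $G\neq\cent Gx\cent Gy$.
\end{proof}

The condition in Lines~1 and~2 can fail. In Line~2 take $L=\POm^-_{10}(25)$ and $|x|=13$. Let $G$ be the subgroup of index $2$ in $\PG$ in which the elements that move $y^L$ are exactly the non-linear ones. Since $5\not\equiv\pm1\pmod{13}$, we have $G=XY$ but $G\ne\cent Gx\cent Gy$.

\section{Orthogonal groups: subgroups of $\PG$}\label{nec}

We begin with two lemmas that locate $x$ and $y$, and a third for dimension $8$.

\begin{lemma}\label{first}
Let $(m,q)\ne(4,2)$ and $1\neq w\in\PG$, and suppose that $t_{2m-2}$ divides $|N(w)|$. Then $w$ is linear and one of the following holds:
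\begin{enumerate}
\item[(a)] $w$ has type $\sR$ or $\sT^{-\eps}$;
\item[(b)] $N(w)$ stabilizes a plane of type $-\eps$, $|N(w)|_r\leqslant4fq^{(m-1)(m-2)/2}$, and $t_4\nmid|N(w)|$ if $m=4$;
\item[(c)] $\eps=+$, $m$ is even and $w$ has type $\sU_1$;
\item[(d)] $m$ is odd and $w$ has type $\sO$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{ppd}, $\hat w$ commutes with an isometry $\hat s$ of order $t_{2m-2}$. This isometry is trivial on a plane $T$ of type $-\eps$ and irreducible on $W=T^\perp$. On $W$ it generates the field $\F_{q^{2m-2}}$ over $\F_r$, and this field contains the scalars. So $\hat w$ is linear and acts on $W$ as an element $\lambda$ of this field, with $\lambda^*=\lambda^{q^{m-1}}$. If $\lambda\in\F_q$, we may take $\lambda=1$, and (a) holds.

Let $\lambda\notin\F_q$. If $\hat w|_T$ has the same minimal polynomial as $\lambda$, then $K_w\cong\F_{q^2}$, and (c) or (d) holds by (F1). Otherwise $W$ and $T$ are canonically determined by the primary decomposition of $\hat w$, so $N(w)$ stabilizes them. The centralizer of $\lambda$ in $O(W)$ is $\GU_{(m-1)/d}(q^d)$ for some $d$, or $O^-_{m-1}(q^2)$ with $m$ and $q$ odd. So the normalizer of $\F_q(\lambda)$ in $O(W)$ has $r$-part at most $2q^{(m-1)(m-2)/2}$, while $|O(T)|_r\leqslant2$. For $m=4$ the centralizer is $\GU_3(q)$ or $\GU_1(q^3)$. Thus (b) holds.
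\end{proof}

Put $e=2m$ if $\eps=-$, and let $e$ be the odd member of $\{m-1,m\}$ if $\eps=+$. Then $t_e>m$.

\begin{lemma}\label{second}
Let $1\ne w\in\PG$, and suppose that $t_e$ divides $|N(w)|$.
\begin{enumerate}
\item If $\eps=-$, then $w$ is linear, and has type $\sU_d$, or type $\sO$ with $m$ even.
\item If $\eps=+$, $m$ is odd and $w$ is linear, then $w$ has type $\sS_d$.
\item If $\eps=+$, $m$ is even and $w$ is linear, then either $w$ has type $\sR$, $\sT^+$ or $\sS_1$, or $N(w)$ stabilizes a hyperbolic plane and $|N(w)|_r\leqslant4fq^{(m-1)(m-2)/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Again $\hat w$ commutes with an isometry $\hat s$ of order $t_e$. If $\eps=-$, then $\hat s$ generates the field $\F_{q^{2m}}$ over $\F_r$. So $\hat w$ lies in this field, on which $*$ is the $q^m$-th power map, and (1) follows.

If $\eps=+$, then $V=(W_1\oplus W_2)\perp H$. Here $W_1,W_2$ are totally singular, dual and non-isomorphic irreducible $\langle\hat s\rangle$-modules of dimension $e$, and $H$ is the fixed space of $\hat s$, which is zero or a hyperbolic plane. The eigenvalues of $\hat w$ on $W_1$ and $W_2$ are the conjugates of $\lambda$ and of $\mu/\lambda$, where $\lambda\in\F_{q^e}$ and $\mu$ is the multiplier.

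Suppose that $\lambda^{q^i}=\mu/\lambda$ for some $i$. Then $\lambda^{q^{2i}}=\lambda$. As $e$ is odd, we get $\lambda^2=\mu$ and $\lambda\in\F_q$. So $\hat w$ is scalar on $H^\perp$, whence $H\ne0$ and $w$ has type $\sR$ or $\sT^+$.

Otherwise $\hat w$ has different minimal polynomials on $W_1$ and $W_2$, and (2) follows. In (3), the eigenvalues of $\hat w$ on $H$ are either $a,\mu/a$ with $a\in\F_q$, or $\pm\sqrt\mu$. If one of them is an eigenvalue on $H^\perp$, then $w$ has type $\sS_1$. If not, $W_1$ and $W_2$ are primary components, so $N(w)$ stabilizes $\{W_1,W_2\}$ and $H$. The isometries that do so form the group $\GL_{m-1}(q).2\times O(H)$, which gives the bound.
\end{proof}

\begin{lemma}\label{small}
Let $(\eps,m)=(+,4)$ and $G\leqslant\Aut(L)$. If $t_4\nmid|Y|$ and $|Y\cap L|_r\leqslant q^6$, then $G\ne XY$.
\end{lemma}
\begin{proof}
Suppose that $G=XY$, with $x$ of prime order. Then $|X|_r\geqslant q^6$, and $X$ contains a Sylow $t_4$-subgroup $S$ of $L$. By Lemma~\ref{ppd}, $S$ centralizes $x$. None of the groups in Lemma~\ref{triality}(2) has order divisible by $|S|$, so $|\pi(x)|\leqslant2$. After conjugation we may therefore assume that $x\in\PG$ and $|X:X\cap\PG|\in\{1,3\}$.

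We have $V=V_1\perp V_2$ and $S=S_1\times S_2$, where $S_i$ is irreducible on the $4$-space $V_i$ and trivial on the other summand. As in Lemma~\ref{first}, $\hat x$ is linear and acts on each $V_i$ as an element of $\F_{q^4}$. So the $\F_q$-automorphisms of $K_x$ form a $2$-group.

If $q$ is odd, then $\cent O{K_x}$ is $O_4^+(q^2)$, $\GU_2(q^2)$, or a product of two groups among $O_4^-(q)$, $O_2^-(q^2)$ and $\GU_1(q^2)$. So $|X|_r\leqslant(3f)_rq^4<q^6$.

If $q$ is even, then $\cent O{K_x}$ is $O_4^-(q)\times\GU_1(q^2)$, $\GU_2(q^2)$ or $\GU_1(q^2)^2$. In these cases $K_x$ has $4$, $4$ and $32$ automorphisms over $\F_q$. So $|X|_2\leqslant8fq^2<q^6$. Both conclusions contradict $|X|_r\geqslant q^6$.
\end{proof}

\begin{proposition}\label{complete}
If $G\leqslant\PG$ and $G=XY$, then the triple is in Table~$\ref{t1}$, up to interchanging $x,y$ and conjugation in $\Aut(L)$.
\end{proposition}
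\begin{proof}
By Proposition~\ref{examples}, it suffices to determine $\eps,m,q$ and the types of $x$ and $y$. If $y$ has type $\sR$, then Lemma~\ref{points} gives Lines~1--5. So we assume below that $y$ does not have type $\sR$.

Suppose first that $(m,q)=(4,2)$, labelling so that $7$ divides $|Y|$. By Lemma~\ref{ppd}, $y$ centralizes an element $s$ of order $7$. We have $\cent Os=\langle s\rangle\times O(H)$, where $H$ is a plane of type $\eps$. If $\eps=+$, then $7$ divides $|y|$, so $|Y|$ divides $|\nor Os|=84$. This contradicts Lemma~\ref{small}. If $\eps=-$, then $Y$ stabilizes $H$, so $|X|$ is divisible by the number $2^5\cdot3\cdot17$ of anisotropic planes. But then $x$ has type $\sU_4$, by Lemma~\ref{second}(1), and $|X|\leqslant136$.

Now let $(m,q)\ne(4,2)$, so that
\begin{equation}\label{ineq}
q^{m-1}>8f.
\end{equation}
Label so that $t_{2m-2}$ divides $|Y|$, and apply Lemma~\ref{first} to $y$. In each case the order formulae show that $t_e$ divides $|L:L\cap Y|$. So $t_e$ divides $|X|$, and Lemma~\ref{second} applies to $x$ and to its non-identity powers.

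\subsection{Assume that $Y$ stabilizes a plane of type $-\eps$.}\label{caseplane}
Then $X$ is transitive on the set $\mathcal T$ of all such planes, and
$$|\mathcal T|=\frac{q^{2m-2}(q^m-\eps)(q^{m-1}-1)}{2(q+\eps)}.$$

Let $x$ be linear. We claim that it has type $\sS_1$ if $\eps=+$ and type $\sU_1$ if $\eps=-$. In the other cases of Lemma~\ref{second}(3), $X$ stabilizes a non-singular point or a hyperbolic plane. Some but not all members of $\mathcal T$ are perpendicular to it, a contradiction. In cases (1) and (2) of that lemma, $d=[E:\F_q]$ divides $m$. If $d=m$, then $|X|_r\leqslant2mf<|\mathcal T|_r$ by~\eqref{rpart}.

Suppose that $1<d<m$. Then $m\ne7$, so $t=t_{m-1}$ exists. It divides $|\mathcal T|$ but not $4df$. By (F1), it therefore divides $q^{2di}-1$ for some $1\leqslant i\leqslant m/d$. As $d$ is prime to $m-1$, we get $m-1\mid2i$, and so $2i=m-1$. Then $m$ is odd, $d\geqslant3$ and $m-1\leqslant2m/3$, which is false. This proves the claim, and Lemma~\ref{planes} gives $q\in\{2,4\}$.

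Let $x$ be non-linear, so that $\eps=+$. We may assume that $x$ is reduced. If $x^k\ne1$, then the claim shows that $x^k$ has type $\sS_1$ with $q=4$. This is absurd, since then $k=2$ and $x^k$ has order $3$. So $x^k=1$; let $V_0$ be its fixed space. If $k$ is odd, an anisotropic plane of $V_0$ spans a member of $\mathcal T$ fixed by $x$, contradicting Lemma~\ref{basic}.

If $k=2$, the property $T\cap V_0\ne0$ is $X$-invariant and holds for some $T\in\mathcal T$. Take a non-singular point not spanned by a vector of $V_0$. It lies on $q^{m-1}(q^{m-1}-1)/2$ members of $\mathcal T$, and this number exceeds $|V_0|=q^m$. So the property fails for one of them, a contradiction.

Thus $x$ has type $\sS_1$ or $\sU_1$. By (F2),
$$|Y|_r\geqslant|L:L\cap X|_r\geqslant q^{m(m-1)/2}/2.$$
By~\eqref{ineq}, this excludes case (b) of Lemma~\ref{first}, so $y$ has type $\sT^{-\eps}$. For $q=2$ there are no elements of type $\sS_1$ or $\sT^+$. Hence $q=4$, and we obtain Line~6 or, after interchanging $x$ and $y$, Line~7.

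\subsection{Assume that $\eps=+$, $m$ is even and $y$ has type $\sU_1$.}
If $m=4$ and $G\leqslant\ker\pi$, then Lemma~\ref{triality}(1) reduces us to \S\ref{caseplane}. So we may assume, when $m=4$, that $G$ interchanges the families. The group $X$ is transitive on $K_y^G\subseteq\mathcal K$, so $|X|_r\geqslant q^{m(m-1)/2}/2$.

Let $x$ be linear. The last alternative of Lemma~\ref{second}(3) contradicts~\eqref{ineq}. If $x$ has type $\sS_1$, then $m=4$ by Lemma~\ref{rank}. But then $K_y^G=\mathcal K$, whereas $X$ fixes both $L$-orbits on $\mathcal K$ by (F2). If $x$ has type $\sR$, we obtain Line~2. If $x$ has type $\sT^+$, then $q\ne2$ and $Y$ is transitive on hyperbolic planes. So $q=4$ by Lemma~\ref{planes}, and we obtain Line~7.

Let $x$ be non-linear, and let $w$ be a reduced power of $x$. If $w^k\ne1$, then $w^k$ is a reflection or has order $3$ with $q=4$. Either way $k=2$, and both options are impossible, because $w^2$ is a $2$-element fixing the families. So $w^k=1$; let $V_0$ be its fixed space.

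If $k$ is odd, then $V_0$ has plus type and carries an algebra of type $\sU_1$ over $\F_{q_0}$. Its $\F_q$-span, and the image of this span under a reflection of $V_0$, are members of $\mathcal K$ fixed by $w$. They lie in different $L$-orbits, which contradicts Lemma~\ref{basic}. So $k=2$. By Lemmas~\ref{rank} and~\ref{graphfield}, $m=4$, $q\in\{4,16\}$, and $w$ has type $\sF$.

It remains to show that $x=w$. Since $w$ interchanges the families, it is not a square in $\PG$. So, if $x\ne w$, then $x^2\neq1$ has odd order and is therefore linear. By the linear case, $x^2$ has type $\sT^+$ and $q=4$. The plane defined by $x^2$ is $w$-invariant, so it is spanned by a plane $H_0$ of $V_0$. Hence
$$|X|_2\leqslant2\,|O(H_0)|_2\,|O(H_0^\perp)|_2=2^9<2^{12}=|\mathcal K|_2,$$
a contradiction. We obtain Line~8.

\subsection{Assume that $m$ is odd and $y$ has type $\sO$.}
Here $q$ is odd and $|Y\cap L|_r=q^{(m-1)^2/2}$, so $|X|_r\geqslant q^{(m^2-1)/2}$. We may assume that $x$ has prime order. If $x$ is linear, then it has type $\sS_d$ or $\sU_d$ by Lemma~\ref{second}, and $|X|_r\leqslant fq^{m(m-1)/2}$ by~\eqref{rpart}. If $x$ is non-linear, Lemma~\ref{descent} gives the same bound. Thus $q^{(m-1)/2}\leqslant f$, which is false.
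\end{proof}

\section{Orthogonal groups: triality}\label{tri}

\begin{proposition}\label{notriality}
If $L=\POm_8^+(q)$ and $G=XY$, then $G$ is conjugate in $\Aut(L)$ to a subgroup of $\PG$.
\end{proposition}
\begin{proof}
Suppose that $3$ divides $|\pi(G)|$. We may assume that $x$ and $y$ have prime order. Let $t=t_6$ if $q>2$ and $t=7$ if $q=2$, and label so that $t$ divides $|Y|$.

If $|\pi(y)|=3$, then $Y\cap L$ is one of the first four groups in Lemma~\ref{triality}(2), because $t$ does not divide the order of the fifth. This contradicts Lemma~\ref{small}. So we may assume that $y\in\PG$. For $q>2$, case (b) of Lemma~\ref{first} also contradicts Lemma~\ref{small}. For $q=2$, the element $y$ is a reflection or has order $7$, as in the proof of Proposition~\ref{complete}, and Lemma~\ref{small} excludes the latter. Hence $y$ has type $\sR$, $\sT^-$ or $\sU_1$.

It follows that $|\pi(Y)|\leqslant2$. For a reflection this holds because $\pi(Y)$ centralizes the transposition $\pi(y)$, and for the other types it is Lemma~\ref{triality}(1). So $3$ divides $|\pi(X)|$. As $\pi(X)$ normalizes $\langle\pi(x)\rangle$, we get $|\pi(x)|\in\{1,3\}$.

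Suppose that $|\pi(x)|=3$, and apply Lemma~\ref{triality}(2). If $\cent Lx={}^3D_4(q^{1/3})$, let $p$ be a primitive prime divisor of $r^{4f/3}-1$. Otherwise let $p=t_4$. Then $p$ divides $q^2+1$, but divides neither $|\cent Lx|$ nor $|\mathrm{Out}(L)|$. So $p\nmid|X|$. However, $|L:L\cap Y|$ equals $q^3(q^4-1)/\gcd(2,q-1)$ or $q^6(q-1)(q^2+1)(q^3-1)/2$, and so is divisible by $p$. This contradicts Lemma~\ref{basic}.

Thus $\pi(x)=1$. Conjugate so that $Y\leqslant\PG$, and put $G_0=G\cap\PG$. Then $x,y\in G_0$ and $G_0=(X\cap G_0)Y$. By Proposition~\ref{complete}, $x$ is conjugate to an element of a type occurring in Table~\ref{t1}. Since $x$ has prime order and $\pi(x)=1$, this type is $\sT^\pm$, $\sS_1$, $\sU_1$, $\sU_2$ or $\sJ$. Now Lemma~\ref{triality}(1) contradicts the fact that $3$ divides $|\pi(X)|$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$ and Corollaries~$\ref{cor1}$ and~$\ref{cor2}$]
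A factorization by two centralizers is also a factorization by the two normalizers. So the theorem follows from Propositions~\ref{rest}, \ref{examples}, \ref{complete} and~\ref{notriality}. In every line other than Line~11, either one of $x,y$ lies outside $L$ or the condition on $G$ forces $G\ne L$. This gives Corollary~\ref{cor1}. Corollary~\ref{cor2} follows from Propositions~\ref{rest} and~\ref{examples} by reading the marked lines.
\end{proof}

\end{document}
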